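\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m},k}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Trace}{\mathrm{Trace}}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the arithmetic A'Campo formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nicaise's formula for the tame monodromy
zeta function of a strict normal crossings model, with arbitrary
multiplicities and along an arbitrary subscheme of the special
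fiber. Locally on each stratum, we split the complex of tame
nearby cycles by cup product with Kummer classes. This reduces the
formula to the computation of an Euler characteristic on the
multiplicative group.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be the quotient field of a henselian discrete valuation
ring $R$ whose residue field $k$ is algebraically closed. Let $\X$
be a regular flat separated $R$-scheme of finite type whose
special fiber $\X_s$ has strict normal crossings. The main theorem
of Nicaise's paper \cite[2.6.2]{Ni} computes the zeta function of
the tame monodromy on the cohomology with proper supports of any
subscheme of $\X_s$, with coefficients in the tame nearby cycles.
For proper $\X$, it gives the monodromy zeta function of the
generic fiber, in the same form as A'Campo's formula over the
complex numbers \cite{AC}. We will give a simpler proof of the
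full statement (Theorem \ref{thm-ac}).

The proof in \cite{Ni} has three steps. The first is
Grothendieck's computation of the stalks of the tame nearby cycles
\cite[I.3.3]{sga7}, which rests on absolute purity. The second,
and the longest, shows that the sheaves of tame nearby cycles are
lisse and tamely ramified on the strata of $\X_s$. It requires the
construction of global coverings of the strata and a comparison
with an auxiliary monomial model, suggested by Illusie and Saito
\cite[\S2.3 and \S2.5]{Ni}. The third step passes from stalks to
global traces, by means of normal compactifications and a trace
formula for tamely ramified sheaves in arbitrary dimension
\cite[5.1]{NiSe}. Smeets extended the formula to log regular
models \cite[\S3]{smeets}. His proof has the same three steps, the
first two being carried out with the logarithmic theory of
Nakayama \cite{nakayama} and Vidal \cite{vidal}.

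We avoid the second step altogether, and we replace the third by a
computation on a curve. Since the formula is additive, we can work
on a Zariski-open subscheme where the uniformizer is a unit times
a monomial. There we write down an explicit morphism from a sum of
shifted copies of a single sheaf to the complex of tame nearby
cycles, and Grothendieck's local argument shows that it is an
isomorphism along the stratum (Proposition \ref{prop-split}).
Where two or more components meet, the copies cancel. Elsewhere,
we are left with the covering defined by a root of one unit. Its
equivariant Euler characteristic is found by pushing forward to
$\Gm$ (Lemma \ref{lemm-euler}). Besides the basic formalism of
\'etale cohomology, we use two results: absolute purity, which
also underlies the earlier proofs, and the
Grothendieck--Ogg--Shafarevich formula on the projective line.
They are stated in Section \ref{sec-kummer}. No result of
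\cite{Ni} is used.

Our ingredients have well-known sources. The proof of Lemma
\ref{lemm-local} is Grothendieck's argument from
\cite[I.3.3]{sga7}; we give it in full. Proposition
\ref{prop-split} is modelled on the Leray--Hirsch theorem. On the
level of cohomology sheaves, it is a local form of the description
of tame nearby cycles by exterior powers; see \cite{RZ},
\cite[3.5]{nakayama} and \cite[\S1.4]{vidal}. The cyclic coverings
that occur in it are those of Denef and Loeser \cite{DeLo}. Lemma
\ref{lemm-euler} is a special case of results of Deligne and
Lusztig \cite[\S3]{DeLu}, and the twisting argument in its proof
is familiar from the theory of exponential sums \cite{katz}. What
we contribute is the shorter route from these ideas to the
theorem. For a survey of Grothendieck's work on nearby cycles, see
\cite{illusie}.

\subsection*{Notations}
We keep $R$, $K$ and $k$ as above. Let $\pi$ be a uniformizer of
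$R$, let $p\geq 0$ be the characteristic of $k$, and let $\ell\neq
p$ be a prime. We write $\Q_\ell^a$ for an algebraic closure of
$\Q_\ell$. The set of positive integers that are invertible in $k$
is denoted by $\N'$, and $N'$ stands for the largest divisor in
$\N'$ of a positive integer $N$.

The tame closure $K^t$ of $K$ is generated by roots $\pi^{1/c}$,
$c\in \N'$, which we choose such that $(\pi^{1/bc})^b=\pi^{1/c}$.
Its Galois group is
$$G=\varprojlim_{c\in \N'}\mu_c(R)\cong \prod_{q\neq p}\Z_q,$$
where $q$ runs over the primes different from $p$. Let
$\varphi=(\xi_c)_{c\in\N'}$ be a topological generator of $G$.
Thus $\xi_c$ is a primitive $c$-th root of unity, and
$\varphi(\pi^{1/c})=\xi_c\pi^{1/c}$. The letter $\Lambda$ denotes
a ring $\Z/\ell^e$ with $e>0$. We identify $\Lambda$ with
$\mu_{\ell^e}(R)$ by means of $\xi_{\ell^e}$.

For a separated $k$-scheme $Z$ of finite type and a constructible
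$\Q_\ell^a$-sheaf $\mathcal{F}$ on $Z$, we put
$$\chi(Z,\mathcal{F})=\sum_{m\geq 0}(-1)^m\dim H^m_c(Z,\mathcal{F}),
\qquad \chi(Z)=\chi(Z,\Q_\ell^a).$$

\section{Kummer coverings}\label{sec-kummer}
\subsection{Towers of roots}
Let $U$ be an $R$-scheme and let $a$ be a unit on $U$. A
\emph{system of roots} of $a$ is a family $(a^{1/c})_{c\in \N'}$
with $a^{1/1}=a$ and $(a^{1/bc})^b=a^{1/c}$ for all $b,c\in \N'$.
We denote by $U(a)$ the $U$-scheme that parameterizes these
systems. It is the projective limit of the finite \'etale
coverings $T^c=a$ of $U$, and it is a $G$-torsor over $U$. For
instance, $U(\pi)=U\times_K K^t$ if $U$ is a $K$-scheme. The
\emph{Kummer class} $[a]\in H^1(U,\Lambda)$ is the class of the
torsor $T^{\ell^e}=a$. It vanishes if $a$ is an $\ell^e$-th power,
and it is compatible with the reduction maps $\Z/\ell^{e+1}\to
\Z/\ell^e$.

Given units $a_1,\ldots,a_r$ on $U$, we write $U(a_1,\ldots,a_r)$
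for the fiber product of the $U(a_i)$ over $U$. For a subset $S$
of $\{1,\ldots,r\}$, we denote by
$$[a]_S\in H^{|S|}(U,\Lambda)$$
the cup product of the classes $[a_i]$, $i\in S$, taken in
increasing order, with $[a]_\emptyset=1$. We use the same symbol
for the pullback of this class to any $U$-scheme.

We need Gabber's absolute purity theorem in its usual form for
normal crossings divisors; see \cite[\S8]{fujiwara} or
\cite[3.1.4]{riou}.

\begin{theorem}[Absolute purity; Gabber]\label{thm-purity}
Let $A$ be an $R$-algebra that is a strictly henselian regular
local ring, let $(x_1,\ldots,x_r)$ be part of a regular system of
parameters in $A$, and set $U=\Spec A[1/(x_1\cdots x_r)]$. Then
the classes $[x]_S$ with $S\subset \{1,\ldots,r\}$ form a basis of
the $\Lambda$-module $H^*(U,\Lambda)$.
\end{theorem}

\begin{lemma}\label{lemm-local}
In the situation of Theorem \ref{thm-purity}, assume that $r\geq
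1$, and let $y_1,\ldots,y_r$ be a basis of the free abelian group
of Laurent monomials in $x_1,\ldots,x_r$. Then the classes $[y]_S$
with $S\subset\{2,\ldots,r\}$ form a basis of the $\Lambda$-module
$H^*(U(y_1),\Lambda)$.
\end{lemma}
\begin{proof}
For $c\in \N'$, we set
$$A_c=A[T_1,\ldots,T_r]/(T_1^c-x_1,\ldots,T_r^c-x_r),\qquad
U_c=\Spec A_c[1/(T_1\cdots T_r)].$$ The ring $A_c$ is local, and
finite and free over $A$, with the same residue field. Its maximal
ideal is generated by $T_1,\ldots,T_r$ and the remaining $\dim
A-r$ parameters of $A$. Hence $A_c$ is strictly henselian and
regular, and the classes $[T]_S$ form a basis of
$H^*(U_c,\Lambda)$ by Theorem \ref{thm-purity}. Those with $S\neq
\emptyset$ vanish on $U_{c\ell^e}$, where each $T_i$ becomes an
$\ell^e$-th power. Passing to the limit, we find that the
cohomology of
$$\widetilde{U}=\varprojlim_c U_c=U(x_1,\ldots,x_r)$$
is $\Lambda$, concentrated in degree zero.

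The $x_i$ and the $y_i$ are bases of the same group, so that
giving systems of roots of all the $x_i$ amounts to giving systems
of roots of all the $y_i$. Thus $\widetilde{U}=U(y_1,\ldots,y_r)$.
This is a $G^{r-1}$-torsor over $U(y_1)$, and the
Hochschild--Serre spectral sequence reduces to a ring isomorphism
$$H^*(G^{r-1},\Lambda)\to H^*(U(y_1),\Lambda).$$
It maps the $r-1$ coordinate characters $G^{r-1}\to G\to \Lambda$
to $[y_2],\ldots,[y_r]$. Since $G$ is the product of $\Z_\ell$ and
a group of order prime to $\ell$, the module $H^*(G,\Lambda)$ has
a basis consisting of $1$ and the character $G\to \Lambda$. The
lemma now follows from the K\"unneth formula.
\end{proof}

\subsection{Euler characteristics}
The second result that we quote is the following case of
\cite[X.7.1]{sga5}; see also \cite[2.3.1]{katz}.

\begin{theorem}[Grothendieck--Ogg--Shafarevich]\label{thm-gos}
If $\mathcal{F}$ is a lisse $\Q_\ell^a$-sheaf on a dense open
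subscheme $V$ of $\mathbb{P}^1_k$, then
$$\chi(V,\mathcal{F})=\mathrm{rank}(\mathcal{F})\cdot \chi(V)-
\sum_{x\in \mathbb{P}^1_k\setminus V}\mathrm{Sw}_x(\mathcal{F}).$$
Here the Swan conductor $\mathrm{Sw}_x(\mathcal{F})$ depends only
on the representation of the wild inertia group at $x$ defined by
$\mathcal{F}$. It is zero if $p=0$.
\end{theorem}

\begin{lemma}\label{lemm-euler}
Let $Z$ be a separated $k$-scheme of finite type, let $u$ be a
unit on $Z$, and let $n\in \N'$. Consider the covering
$\widetilde{Z}\to Z$ defined by $w^n=u$, with its automorphism
$\sigma:w\mapsto \xi_n w$. For every $\lambda\in \Q_\ell^a$ with
$\lambda^n=1$, we have
$$\sum_{m\geq 0}(-1)^m\dim \ker\bigl(\sigma^*-\lambda\,|\,
H^m_c(\widetilde{Z},\Q_\ell^a)\bigr)=\chi(Z).$$
\end{lemma}
\begin{proof}
The covering is the pullback of the $n$-th power map $[n]:\Gm\to
\Gm$ along $u:Z\to \Gm$. Let $\mathcal{L}$ be the direct summand
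of $[n]_*\Q_\ell^a$ on which $\sigma^*$ acts by $\lambda$. Then
the left hand side equals $\chi(Z,u^*\mathcal{L})$. We set
$\mathcal{F}^b=R^bu_!\Q_\ell^a$. The Leray spectral sequence and
the projection formula yield
$$\chi(Z,u^*\mathcal{L})=\sum_{b}(-1)^b\chi(\Gm,\mathcal{F}^b\otimes \mathcal{L}),
\qquad \chi(Z)=\sum_{b}(-1)^b\chi(\Gm,\mathcal{F}^b).$$ Choose a
dense open $V\subset \Gm$ on which all the $\mathcal{F}^b$ are
lisse. The sheaf $\mathcal{L}$ is lisse of rank one on $\Gm$, and
all wild inertia groups act trivially on it, because $n\in \N'$.
Hence, tensoring with $\mathcal{L}$ preserves the rank and the
Swan conductors of $\mathcal{F}^b|_V$, as well as the dimensions
of the stalks of $\mathcal{F}^b$ on the finite set $\Gm\setminus
V$. By Theorem \ref{thm-gos}, the two sums agree term by term.
\end{proof}

\section{The arithmetic A'Campo formula}\label{sec-ac}
\subsection{Models and nearby cycles}\label{subsec-models}
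Let $\X$ be an \emph{$sncd$-model} over $R$. This means that $\X$
is regular, that it is flat, separated and of finite type over
$R$, and that at each point of $\X_s=\X\times_R k$, the element
$\pi$ is a unit times a monomial in a regular system of
parameters. We denote by $E_i$, $i\in I$, the irreducible
components of $\X_s$ with their reduced structure, and we write
$$\X_s=\sum_{i\in I}N_iE_i,\qquad E_i^o=E_i\setminus \bigcup_{j\neq i}E_j.$$

We set $X=\X\times_R K$ and $X^t=X\times_K K^t$, and we denote by
$\rho:X^t\to \X$ the projection. The complex of tame nearby cycles
is
$$R\psi^t_{\X}(\Lambda)=(R\rho_*\Lambda)|_{\X_s},$$
with the action of $\varphi$ induced by its action on $X^t$. (One
often first extends the base to the integral closure of $R$ in
$K^t$. This gives the same complex, because that extension is
integral and induces a universal homeomorphism on special fibers.)
For a subscheme $Z$ of $\X_s$, we have, as usual,
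$$\HH^m_c(Z,R\psi^t_{\X}(\Q_\ell)|_Z)=\Q_\ell\otimes_{\Z_\ell}
\varprojlim_e \HH^m_c(Z,R\psi^t_{\X}(\Z/\ell^e)|_Z).$$

\subsection{A local splitting of the tame nearby cycles}
\begin{prop}\label{prop-split}
Assume that there are regular functions $x_1,\ldots,x_r$ and a
unit $u$ on $\X$ such that
$$\pi=u\,x_1^{N_1}\cdots x_r^{N_r},$$
with $r\geq 1$ and all $N_i>0$. Let $Z$ be a subscheme of $\X_s$
such that $(x_1,\ldots,x_r)$ is part of a regular system of
parameters of $\X$ at every point of $Z$. We put
$N=\gcd(N_1,\ldots,N_r)$ and $n=N'$. Let $f:\Y\to \X$ be the
finite \'etale covering defined by $w^n=u$, let $\sigma$ be its
automorphism $w\mapsto \xi_nw$, and set $\widetilde{Z}=f^{-1}(Z)$.
Then for every $m$, there is an isomorphism
$$\bigoplus_{S\subset \{2,\ldots,r\}}H_c^{m-|S|}(\widetilde{Z},\Q_\ell)
\cong \HH^m_c(Z,R\psi^t_{\X}(\Q_\ell)|_Z)$$ under which $\varphi$
corresponds to the action of $\sigma^*$ on each summand.
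\end{prop}
\begin{proof}
The exponents of the monomial $y_1=\prod_i x_i^{N_i/N}$ have
greatest common divisor one, so that $y_1$ extends to a basis
$y_1,\ldots,y_r$ of the group of Laurent monomials in
$x_1,\ldots,x_r$. The $y_i$ are units on $X$, and $\pi=uy_1^N$.
Therefore, the formula
$$h^*w=\pi^{1/n}y_1^{-N/n}$$
defines an $\X$-morphism $h:X^t\to \Y$, and $h\circ
\varphi=\sigma\circ h$. For $S\subset\{2,\ldots,r\}$, consider the
composition
$$\theta_S:\ f_*\Lambda[-|S|]\xrightarrow{\ h^*\ }R\rho_*\Lambda[-|S|]
\xrightarrow{\ \cup\,[y]_S\ }R\rho_*\Lambda$$ in the derived
category of sheaves of $\Lambda$-modules on $\X$. The second arrow
commutes with $\varphi$, because the class $[y]_S$ is defined on
$X$. Thus $\theta_S\circ \sigma^*=\varphi\circ \theta_S$. We will
show that the sum of the $\theta_S$ restricts to an isomorphism
\begin{equation}\label{eq-theta}
\theta:\bigoplus_{S\subset\{2,\ldots,r\}}(f_*\Lambda)|_Z[-|S|]\to
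R\psi^t_{\X}(\Lambda)|_Z.
\end{equation}
This suffices: $\theta$ is compatible with the reduction maps
$\Z/\ell^{e+1}\to \Z/\ell^e$, so that we can apply
$\HH^m_c(Z,\cdot)$, take the limit over $e$ and tensor with
$\Q_\ell$.

Let $A$ be the strict henselization of $\X$ at a geometric point
$z$ of $Z$, and put
$$U=\Spec A[1/\pi]=\Spec A[1/(x_1\cdots x_r)].$$
The stalk of $R\rho_*\Lambda$ at $z$ is $R\Gamma(U(\pi),\Lambda)$.
The scheme $\Y\times_{\X}\Spec A$ is a disjoint union of copies of
$\Spec A$, indexed by the $n$-th roots $v$ of $u$ in $A$. Their
inverse images under $h$ are the open and closed subschemes
$$F_v=\{\pi^{1/n}=v\,y_1^{N/n}\}\subset U(\pi).$$
The map induced by $\theta$ on the cohomology of the stalks at $z$
is therefore the direct sum, over all $v$, of the maps
$$\bigoplus_{S\subset\{2,\ldots,r\}}\Lambda\to H^*(F_v,\Lambda):
(\alpha_S)\mapsto \sum_S \alpha_S[y]_S.$$ By Lemma
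\ref{lemm-local}, it only remains to see that $F_v$ is isomorphic
to $U(y_1)$ over $U$.

Since $A$ is strictly henselian, the unit $v$ has a system of
roots $(v^{1/c})$ in $A$. To a system of roots $(y_1^{1/c})$ of
$y_1$, we associate the system of roots
$$\bigl((v^{1/c})^n\,(y_1^{1/c})^N\bigr)_{c\in \N'}$$
of $uy_1^N=\pi$. Its term of index $n$ is $v\,y_1^{N/n}$, so that
we have defined a $U$-morphism $U(y_1)\to F_v$. The source is a
torsor under $G$, the target is a torsor under $\ker(G\to
\mu_n(R))$, and the morphism is equivariant with respect to
$$G\to \ker(G\to \mu_n(R)):g\mapsto g^N.$$
This homomorphism is an isomorphism, because $G\cong \prod_{q\neq
p}\Z_q$ and $N/n$ is a unit in each factor $\Z_q$. Hence
$U(y_1)\to F_v$ is an isomorphism as well.
\end{proof}

\subsection{The zeta function and the traces}
We return to an arbitrary $sncd$-model $\X$, with the notations of
Section \ref{subsec-models}.

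\begin{theorem}[Nicaise]\label{thm-ac}
For every subscheme $Z$ of $\X_s$ and every integer $d>0$, we have
\begin{align}
\prod_{m\geq 0}\det\bigl(t\cdot \mathrm{Id}-\varphi\,|\,
\HH^m_c(Z,R\psi^t_{\X}(\Q_\ell)|_Z)\bigr)^{(-1)^{m+1}}
&=\prod_{i\in I}(t^{N'_i}-1)^{-\chi(E_i^o\cap Z)},\label{eq-zeta}\\
\sum_{m\geq 0}(-1)^m\Trace\bigl(\varphi^d\,|\,
\HH^m_c(Z,R\psi^t_{\X}(\Q_\ell)|_Z)\bigr)
&=\sum_{N'_i|d}N'_i\,\chi(E_i^o\cap Z).\label{eq-trace}
\end{align}
If $\X$ is proper over $R$, then moreover
\begin{align}
\prod_{m\geq 0}\det\bigl(t\cdot \mathrm{Id}-\varphi\,|\,
H^m(X^t,\Q_\ell)\bigr)^{(-1)^{m+1}}
&=\prod_{i\in I}(t^{N'_i}-1)^{-\chi(E_i^o)},\label{eq-zeta2}\\
\sum_{m\geq 0}(-1)^m\Trace\bigl(\varphi^d\,|\,H^m(X^t,\Q_\ell)\bigr)
&=\sum_{N'_i|d}N'_i\,\chi(E_i^o).\label{eq-trace2}
\end{align}
\end{theorem}
\begin{proof}
For $\lambda\in \Q_\ell^a$, let $\chi_\lambda(Z)$ be the
alternating sum, over $m$, of the multiplicities of $\lambda$ as a
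root of the characteristic polynomial of $\varphi$ on
$\HH^m_c(Z,R\psi^t_{\X}(\Q_\ell)|_Z)$. The left hand sides of
\eqref{eq-zeta} and \eqref{eq-trace} are $\prod_\lambda
(t-\lambda)^{-\chi_\lambda(Z)}$ and $\sum_\lambda
\chi_\lambda(Z)\lambda^d$, respectively. Thus both formulas follow
from
\begin{equation}\label{eq-mult}
\chi_\lambda(Z)=\sum_{i\in I,\ \lambda^{N'_i}=1}\chi(E_i^o\cap Z).
\end{equation}
By the long exact sequence for cohomology with proper supports,
each side of \eqref{eq-mult} is additive when $Z$ is cut into an
open subscheme and its closed complement. By Noetherian induction,
it is enough to show that every non-empty $Z$ has a non-empty open
subscheme for which \eqref{eq-mult} holds.

We may therefore take $Z$ irreducible. We number the components of
$\X_s$ that contain $Z$ as $E_1,\ldots,E_r$. Replacing $\X$ by an
open neighbourhood of the generic point of $Z$, we can assume that
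$\X_s$ has no other components, and that each $E_i$ is the divisor
of a regular function $x_i$. Then $\pi=u\prod_i x_i^{N_i}$ with
$u$ a unit. At every point of $Z$, the $x_i$ are the distinct
prime factors of $\pi$, so that they are part of a regular system
of parameters. Hence Proposition \ref{prop-split} applies, with
$n=\gcd(N_1,\ldots,N_r)'$. Since $\sigma^n=1$, that proposition
and Lemma \ref{lemm-euler} give
$$\chi_\lambda(Z)=\Bigl(\sum_{S\subset\{2,\ldots,r\}}(-1)^{|S|}\Bigr)\cdot
\begin{cases}\chi(Z)&\text{if }\lambda^n=1,\\ 0&\text{otherwise.}\end{cases}$$
If $r>1$, the sum over $S$ is zero, and $Z$ meets none of the
$E_i^o$. If $r=1$, the sum is one, $Z$ lies in $E_1^o$, and
$n=N'_1$. In both cases, we obtain \eqref{eq-mult}.

Finally, if $\X$ is proper, then the proper base change theorem
over the henselian ring $R$ gives $\varphi$-equivariant
isomorphisms
$$H^m(X^t,\Lambda)=\HH^m(\X,R\rho_*\Lambda)\cong
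\HH^m(\X_s,R\psi^t_{\X}(\Lambda))=\HH^m_c(\X_s,R\psi^t_{\X}(\Lambda)).$$
Passing to $\Q_\ell$-coefficients, we see that \eqref{eq-zeta2}
and \eqref{eq-trace2} are the case $Z=\X_s$ of \eqref{eq-zeta} and
\eqref{eq-trace}.
\end{proof}

\begin{remark}
The tameness property on which the proof in \cite{Ni} is based can
be read off from \eqref{eq-theta}. Zariski-locally on a stratum
where exactly $r$ components meet, the sheaf
$R^m\psi^t_{\X}(\Lambda)$ is a sum of $\binom{r-1}{m}$ copies of
$f_*\Lambda$. In particular, it is lisse on the stratum, and it is
locally trivialized by a cyclic covering whose degree lies in
$\N'$; compare \cite[2.5.2]{Ni}.
\end{remark}

\end{document}
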